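\documentclass[12pt]{amsart}

\usepackage{amssymb, microtype}
\usepackage[margin=1in,letterpaper,portrait]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\ret}{ret}
\DeclareMathOperator{\wt}{wt}
\newcommand{\A}{\mathcal{A}}
\newcommand{\UU}{\mathcal{U}}

\title{A telescoping proof of the zig-zag Eulerian recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The zig-zag Eulerian polynomials count alternating permutations by big returns. Petersen and Zhuang found recurrences for a two-variable refinement of these polynomials, and proved them using relaxed $P$-partitions and barred permutations. We give a direct proof that needs neither: when a new first letter is attached to a permutation, the weights of the resulting permutations telescope. The connection with the order polynomial of the zig-zag poset, which was the main ingredient of the original proof, becomes a corollary. We also deduce gamma-nonnegativity from the recurrence.
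\end{abstract}

\maketitle

\section{Introduction}

The Eulerian polynomial $A_n(t)$, in which the coefficient of $t^{k+1}$ counts the permutations of $[n]=\{1,2,\ldots,n\}$ with $k$ descents, satisfies
\[
 A_{n+1}(t)=t(1-t)A_n'(t)+(n+1)tA_n(t).
\]
There are two standard ways to see this. One is to prove $A_n(t)/(1-t)^{n+1}=\sum_{m\geq 1}m^nt^m$, say by the theory of $P$-partitions \cite[Section 3.15]{EC1}, and then differentiate. The other is to insert a letter into a permutation and watch what happens to its descents. Petersen and Zhuang \cite{PZ} obtained a zig-zag analogue of the recurrence by the first method. Here we obtain it by the second.

Their theorem concerns two generating functions. For the first, let $\UU_n$ be the set of \emph{up-down} permutations $u(1)<u(2)>u(3)<\cdots$ in the symmetric group $S_n$. A letter $i\in[n-1]$ is a \emph{big return} of $w\in S_n$ if $i+1$ lies at least two positions to the left of $i$. Write $\ret_1^-(w)$ and $\ret_1^+(w)$ for the numbers of big returns smaller and larger than $w(1)$, respectively. The letter $w(1)$ itself is never a big return. Set $U_0(s,t)=1$ and, for $n\geq 1$,
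\[
 U_n(s,t)=\sum_{u\in\UU_n}s^{\ret_1^-(u)}t^{\ret_1^+(u)}\left(\frac{1-t}{1-s}\right)^{u(1)}.
\]
Thus $U_n(t)=U_n(t,t)$ counts up-down permutations by big returns.

For the second, let $\A_n(m)$ be the set of words $f(1)\leq f(2)\geq f(3)\leq\cdots$ of length $n$ with letters in $[m]$. These are the order-preserving maps from the \emph{zig-zag poset} on $n$ elements to $[m]$. Set $\Omega_0(p,q;m)=pq^m$ and
\[
 \Omega_n(p,q;m)=\sum_{f\in\A_n(m)}p^{f(1)}q^{m+1-f(1)}\quad(n\geq 1),
 \qquad
 G_n(p,q,x)=\sum_{m\geq 1}\Omega_n(p,q;m)x^m.
\]

\begin{thm}[Refined recurrences {\cite[Theorem 1.1]{PZ}}]\label{thm:main}
The following identities hold for every $n\geq 0$:
\begin{itemize}
\item[(a)] $\displaystyle G_{n+1}(p,q,x)=\frac{p}{p-q}\left[G_n(q,p,x)-G_n(q,q,x)\right]$,
\vspace{5bp}
\item[(b)] $\displaystyle U_{n+1}(s,t)=\frac{1-t}{s-t}\left[\left(\frac{1-t}{1-s}\right)^{n+1}sU_n(t,s)-tU_n(t,t)\right]$.
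\end{itemize}
\end{thm}

The \emph{zig-zag Eulerian polynomial} is $Z_n(t)=(1-t)^{n+1}G_n(1,1,t)$. (By \cite[Theorem 3.15.8]{EC1}, its coefficient of $t^{k+1}$ counts the linear extensions with $k$ descents of a naturally labeled zig-zag poset. We will not need this fact.) Theorem \ref{thm:main} links the two generating functions as follows.

\begin{cor}[Words and permutations {\cite[Theorems 4.2 and 3.2]{PZ}}]\label{cor:link}
For every $n\geq 0$,
\begin{equation}\label{eq:link}
 G_n(p,q,x)=\frac{pqx\,U_n(px,qx)}{(1-qx)^{n+1}}.
\end{equation}
In particular, $Z_n(t)=tU_n(t)$.
\end{cor}

Part (a) of the theorem is a finite geometric sum, and the work lies in part (b). To our knowledge, the only earlier proof of (b) is that of Petersen and Zhuang, who derive it from (a) and \eqref{eq:link}. To reach \eqref{eq:link}, they introduce relaxed $P$-partitions, prove a fundamental lemma for them on successive posets, identify the linear extensions of the zig-zag poset with inverses of up-down permutations, and compute the contribution of each linear extension with barred permutations \cite[Sections 3.1, 3.2, and 4.1]{PZ}. The special case $Z_n(t)=tU_n(t)$ is due, in an equivalent form, to Coons and Sullivant \cite{CS}, who proved it once by shelling a triangulation and once by rank selection.

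We prove (b) straight from the definition of $U_n(s,t)$, with no posets or infinite series, and without using (a) or \eqref{eq:link}. The proof is a telescoping sum based on the identity
\begin{equation}\label{eq:key}
 \frac{s}{1-s}-\frac{t}{1-t}=\frac{1}{1-s}-\frac{1}{1-t}=(s-t)\delta,
 \qquad\text{where}\quad \delta=\frac{1}{(1-s)(1-t)}.
\end{equation}
The devices involved are classical. Building alternating permutations by their first letter underlies Entringer's recurrence \cite{Entringer}, and the telescoping is the product rule for divided differences. Huang \cite{Huang} has also related a permutation statistic, different from ours, to the order polynomial of a fence by comparing recurrences at an endpoint.

Section \ref{sec:perms} contains the whole proof of (b). In Section \ref{sec:words} we sum the geometric series for (a), as Petersen and Zhuang do, and read off Corollary \ref{cor:link}. The rest of the paper is not needed for Theorem \ref{thm:main}: Section \ref{sec:conseq} recovers the derivative expressions and the gamma-nonnegativity result of \cite{PZ}, and Section \ref{sec:further} closes with a remark and a question.

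\section{Alternating permutations and big returns}\label{sec:perms}

\subsection{Attaching a first letter}

Let $n\geq 1$ and $v\in S_n$. For $0\leq j\leq n$, form $v_j\in S_{n+1}$ by adding $1$ to each letter of $v$ that exceeds $j$ and then writing $j+1$ in front. Each permutation in $S_{n+1}$ arises from exactly one pair $(v,j)$, and $v_j$ begins with an ascent if and only if $j<v(1)$.

\begin{obs}\label{obs:insert}
A letter $i\neq j$ is a big return of $v$ if and only if the letter it becomes is a big return of $v_j$. For $j\geq 1$, the letter $j$ is a big return of $v_j$ if and only if $j\neq v(1)$.
\end{obs}

\begin{proof}
Let $i\neq j$. If $i<n$, then $i$ and $i+1$ remain consecutive in value and both move one position to the right. If $i=n$, then it remains the largest letter. For the second claim, $j+1$ is in the first position of $v_j$, so $j$ is a big return unless it is in the second.
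\end{proof}

\subsection{A telescoping sum}

Define the \emph{weight} of $w\in S_n$ by
\[
 \wt(w;s,t)=\frac{s^{\ret_1^-(w)}\,t^{\ret_1^+(w)}}{(1-s)^{w(1)}(1-t)^{n+1-w(1)}}.
\]
This is a product over the letters of $w$. The first letter contributes $\delta$. Any other letter contributes $z/(1-z)$ if it is a big return and $1/(1-z)$ if it is not, where $z=s$ for letters smaller than $w(1)$ and $z=t$ for larger ones.

\begin{lemma}[Telescoping lemma]\label{lem:tel}
If $v\in S_n$ and $k=v(1)$, then
\begin{align}
 (s-t)\sum_{j=0}^{k-1}\wt(v_j;s,t)&=s\wt(v;s,t)-t\wt(v;t,t),\label{eq:up}\\
 (s-t)\sum_{j=k}^{n}\wt(v_j;s,t)&=s\wt(v;s,s)-t\wt(v;s,t).\label{eq:down}
\end{align}
\end{lemma}

For example, take $v=31\mathbf{2}$, with big returns in bold. Then $v_0=142\mathbf{3}$, $v_1=24\mathbf{13}$, and $v_2=341\mathbf{2}$, so \eqref{eq:up} reads
\begin{multline*}
 (s-t)\left[\frac{t}{(1-s)(1-t)^4}+\frac{st}{(1-s)^2(1-t)^3}+\frac{s}{(1-s)^3(1-t)^2}\right]\\
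 =\frac{s^2}{(1-s)^3(1-t)}-\frac{t^2}{(1-t)^4}.
\end{multline*}

\begin{proof}[Proof of Lemma \ref{lem:tel}]
For $i\in[n]$, let $e_i(z)=z/(1-z)$ if $i$ is a big return of $v$, and $e_i(z)=1/(1-z)$ otherwise. In particular, $e_k(z)=1/(1-z)$. For $0\leq j\leq n$, put
\[
 P_j=e_1(s)\cdots e_j(s)\,e_{j+1}(t)\cdots e_n(t).
\]
By Observation \ref{obs:insert}, the weight of $v_j$ is $\delta P_j$ when $j\in\{0,k\}$. For any other $j$, it is $\delta P_j$ with the factor $e_j(s)$ replaced by $s/(1-s)$. By \eqref{eq:key}, we may write $(s-t)\delta$ as $\frac{s}{1-s}-\frac{t}{1-t}$ in the first case and as $e_j(s)-e_j(t)$ in the second. Hence
\[
 (s-t)\wt(v_j;s,t)=
 \begin{cases}
  \dfrac{s}{1-s}P_j-\dfrac{t}{1-t}P_j, & \text{if } j\in\{0,k\},\\[12pt]
  \dfrac{s}{1-s}P_j-\dfrac{s}{1-s}P_{j-1}, & \text{otherwise}.
 \end{cases}
\]
The left-hand sides of \eqref{eq:up} and \eqref{eq:down} therefore telescope to
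\[
 \frac{s}{1-s}P_{k-1}-\frac{t}{1-t}P_0
 \qquad\text{and}\qquad
 \frac{s}{1-s}P_n-\frac{t}{1-t}P_k.
\]
These are the right-hand sides, because the product form of the weight gives
\[
 \frac{P_0}{1-t}=\wt(v;t,t),\qquad
 \frac{P_{k-1}}{1-s}=\frac{P_k}{1-t}=\wt(v;s,t),\qquad
 \frac{P_n}{1-s}=\wt(v;s,s).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(b)}\label{sec:proofb}

In terms of $V_n(s,t)=U_n(s,t)/(1-t)^{n+1}$, part (b) says that
\begin{equation}\label{eq:V}
 V_{n+1}(s,t)=\frac{sV_n(t,s)-tV_n(t,t)}{s-t}.
\end{equation}
Since $V_0(s,t)=1/(1-t)$ and $V_1(s,t)=\delta$, the case $n=0$ is \eqref{eq:key}.

For $n\geq 1$, $V_n(s,t)$ is the total weight of the up-down permutations in $S_n$. Let $\bar V_n(s,t)$ be the total weight of the \emph{down-up} permutations $v(1)>v(2)<v(3)>\cdots$ in $S_n$. The permutation $v_j$ is up-down exactly when $v$ is down-up and $j<v(1)$, and it is down-up exactly when $v$ is up-down and $j\geq v(1)$. So we sum \eqref{eq:up} over down-up $v$, and sum \eqref{eq:down}, with $s$ and $t$ exchanged, over up-down $v$. This gives
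\[
 V_{n+1}(s,t)=\frac{s\bar V_n(s,t)-t\bar V_n(t,t)}{s-t},
 \qquad
 \bar V_{n+1}(t,s)=\frac{sV_n(t,s)-tV_n(t,t)}{s-t}.
\]
If $\bar V_n(s,t)=V_n(t,s)$, then the two right-hand sides agree, and so $\bar V_{n+1}(s,t)=V_{n+1}(t,s)$. As $\bar V_1=V_1=\delta$ is symmetric in $s$ and $t$, we have $\bar V_n(s,t)=V_n(t,s)$ for all $n\geq 1$. The first of the two equations is now \eqref{eq:V}. \qed

\section{The refined order polynomial}\label{sec:words}

The next computation is that of \cite[Proposition 4.1]{PZ}; we include it for completeness.

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(a)}]
Let $n\geq 1$. Setting $i=f(1)$ and $g(l)=m+1-f(l+1)$ is a bijection from the words $f\in\A_{n+1}(m)$ to the pairs $(i,g)$ with $g\in\A_n(m)$ and $1\leq i\leq m+1-g(1)$. A word $g$ with $g(1)=j$ thus contributes
\[
 \sum_{i=1}^{m+1-j}p^iq^{m+1-i}=\frac{p}{p-q}\left[q^jp^{m+1-j}-q^{m+1}\right]
\]
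to $\Omega_{n+1}(p,q;m)$. Summing over $g$, we get
\[
 \Omega_{n+1}(p,q;m)=\frac{p}{p-q}\left[\Omega_n(q,p;m)-\Omega_n(q,q;m)\right].
\]
This also holds for $n=0$, where it is the geometric sum with $j=1$. It is the coefficient of $x^m$ in (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:link}]
We must show that $G_n(p,q,x)=pqxV_n(px,qx)$. Both sides are $pqx/(1-qx)$ when $n=0$. If the claim holds for $n$, then (a) and \eqref{eq:V} give
\[
 G_{n+1}(p,q,x)=pqx\,\frac{pV_n(qx,px)-qV_n(qx,qx)}{p-q}=pqxV_{n+1}(px,qx).
\]
This proves \eqref{eq:link}, and taking $p=q=1$ gives $Z_n(t)=tU_n(t)$.
\end{proof}

\section{Consequences of the recurrences}\label{sec:conseq}

\subsection{Derivative expressions}

The analogues of the Eulerian recurrence follow by taking limits, as in \cite[Corollary 1.2]{PZ}.

\begin{cor}[Derivative expressions]
For every $n\geq 0$,
\begin{align*}
 G_{n+1}(1,1,x)&=\frac{\partial}{\partial q}\left[G_n(1,q,x)\right]_{q=1},\\
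 U_{n+1}(t)&=t(1-t)\frac{\partial}{\partial t}\left[U_n(s,t)\right]_{s=t}+(nt+1)U_n(t),\\
 Z_{n+1}(t)&=t(1-t)\frac{\partial}{\partial t}\left[tU_n(s,t)\right]_{s=t}+(n+1)tZ_n(t).
\end{align*}
\end{cor}

\begin{proof}
For the first identity, put $q=1$ in Theorem \ref{thm:main}(a) and let $p\to 1$ in each coefficient. Next, letting $s\to t$ in \eqref{eq:V} gives $V_{n+1}(t,t)=\frac{\partial}{\partial t}[tV_n(s,t)]_{s=t}$, that is,
\[
 U_{n+1}(t)=(1-t)\frac{\partial}{\partial t}\left[tU_n(s,t)\right]_{s=t}+(n+1)tU_n(t).
\]
Expand the derivative to get the second identity, and multiply by $t$ to get the third.
\end{proof}

\subsection{Gamma-nonnegativity}

Petersen and Zhuang \cite[Theorem 2.5]{PZ} obtain the next result from Br\"and\'en's theorem on sign-graded posets \cite{Branden}. Stronger statements have since appeared: Alexandersson \cite{Alexandersson} and Torres \cite{Torres} show that $Z_n(t)$ is real-rooted, and Shi and Wang \cite{ShiWang} show that its $\gamma$-vector is the $f$-vector of a balanced simplicial complex. For nonnegativity alone, the recurrence is enough.

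\begin{thm}\label{thm:gamma}
For every $n\geq 2$, there are nonnegative integers $\gamma_{n,j}$ with
\[
 Z_n(t)=t\sum_{0\leq 2j\leq n-2}\gamma_{n,j}\,t^j(1+t)^{n-2-2j}.
\]
\end{thm}

\begin{proof}
We use the standard substitution $a=(1+s)/(1-s)$, $b=(1+t)/(1-t)$, for which $a-b=2(s-t)\delta$ and $a^2-1=4s/(1-s)^2$. Write $Q_n(a,b)=(1-s)(1-t)^2V_n(s,t)$. Then $Q_2=1$, and \eqref{eq:V} becomes
\[
 Q_{n+1}(a,b)=\tfrac12\,\Delta\!\left[(a^2-1)Q_n(b,a)\right],
 \qquad\text{where}\quad
 \Delta F=\frac{F(a,b)-F(b,b)}{a-b}.
\]
Let $C_d$ be the set of nonnegative linear combinations of products of degree $d$ whose factors are taken from $a$, $b$, $a^2-1$, and $b^2-1$. This set is closed under exchanging $a$ and $b$, and under setting $a=b$. The operator $\Delta$ sends the four factors to $1$, $0$, $a+b$, and $0$, and it satisfies $\Delta(FH)=(\Delta F)H+F(b,b)\Delta H$. So $\Delta$ maps $C_d$ into $C_{d-1}$ for $d\geq 1$, and by induction $Q_n\in C_{n-2}$.

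Therefore $Z_n(t)/t=U_n(t)=(1-t)^{n-2}Q_n(b,b)$ is a nonnegative linear combination of the polynomials
\[
 (1-t)^{n-2}(b^2-1)^jb^{n-2-2j}=4^jt^j(1+t)^{n-2-2j}.
\]
The $\gamma_{n,j}$ are integers because $U_n(t)$ has integer coefficients and $t^j(1+t)^{n-2-2j}$ has integer coefficients and lowest term $t^j$.
\end{proof}

For example, $Q_3=\frac12(a+b)$ and $Q_4=\frac14\left[(a+b)^2+(b^2-1)\right]$, so $U_4(t)=(1+t)^2+t$.

\section{Further remarks}\label{sec:further}

\subsection{Other descent sets}

Lemma \ref{lem:tel} does not require $v$ to be alternating. For $D\subseteq[n-1]$, let $V_{n,D}(s,t)$ be the total weight of the permutations in $S_n$ with descent set $D$. The induction of Section \ref{sec:proofb} applies to any pair of complementary descent sets, and gives
\[
 V_{n,[n-1]\setminus D}(s,t)=V_{n,D}(t,s).
\]
In particular, the number of big returns has the same distribution over the permutations with descent set $D$ as over those with descent set $[n-1]\setminus D$.

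\subsection{Fixing the first letter}

Let $U_{n,r}(s,t)$ be the sum of $s^{\ret_1^-(u)}t^{\ret_1^+(u)}$ over all $u\in\UU_n$ with $u(1)=r$. Petersen and Zhuang \cite[Section 6.2]{PZ} sought a recurrence for these polynomials resembling Entringer's. Our argument does not supply one, since the weight of a single $v_j$ separates the big returns of $v$ at $j$ rather than at $v(1)$, and this dependence on $j$ cancels only in the sum.

\begin{question}
Can Observation \ref{obs:insert} be used to find a linear recurrence for the individual polynomials $U_{n,r}(s,t)$?
\end{question}

\end{document}
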